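\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\Sph{{\mathbb S}}
\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cK{{\mathcal K}}
\newcommand\cN{{\mathcal N}}
\newcommand\cT{{\mathcal T}}
\newcommand\cW{{\mathcal W}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fm{{\mathfrak m}}
\newcommand\eps{\varepsilon}
\newcommand\one{{\mathbf 1}}
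\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Global blow-up surfaces for the wave equation]
{Solutions blowing up on a given entire space-like surface for the nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\partial_{tt}u-\Delta u=|u|^{p-1}u$ in $\R^N$, for $N\le3$ and any $p>1$. We prove that every smooth space-like graph $t=\phi(x)>0$ with $|x|-\phi(x)\to\infty$ is the blow-up surface of a solution with initial data at $t=0$. Earlier constructions give a solution only in a thin layer along the surface. For $N=2,3$, we also prescribe the surface up to any finite time with compactly supported data. In particular, any compact set is a blow-up set, at any given time.

Far from the surface, the error of the usual ODE ansatz is not small. We cancel it by the mean nonlinear effect of a sparse random family of Gaussian beams which are reflected on the surface.
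\end{abstract}
\maketitle

\section{Introduction}
We study the focusing wave equation
\begin{equation}\label{wave}
\partial_{tt}u-\Delta u=|u|^{p-1}u,\quad (t,x)\in\R\times\R^N,
\end{equation}
for $1\le N\le3$ and $1<p<\infty$. Let $\cH=H^2\times H^1$ if $N=2,3$ and $\cH=H^1\times L^2$ if $N=1$. The Cauchy problem is locally well posed in $\cH$ for every $p>1$. By finite speed of propagation, data in $\cH_{\rm loc}$ at $t=0$ generate a unique continuous solution on a maximal influence domain. Unless the solution is global, this domain has the form $\{0\le t<\phi(x)\}$ with $\phi$ $1$-Lipschitz, and the graph of $\phi$ is called the blow-up surface (see \cite[Chapter III]{Alinhac} and \cite{CMZ2}).

Cazenave, Martel and Zhao \cite{CMZ1} proved that, for energy subcritical $p$, the set where $\phi$ reaches its minimum can be any compact set. We show that the whole function $\phi$ can be prescribed. Set
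\[
\gamma=\frac2{p-1},\qquad \kappa=[\gamma(\gamma+1)]^{\frac1{p-1}}.
\]

\begin{thm}\label{TH:1}
Let $1\le N\le3$ and $p>1$. Let $\phi\in C^\infty(\R^N)$ satisfy
\begin{equation}\label{on:phi}
\phi>0,\qquad|\nabla\phi|<1,\qquad\lim_{|x|\to\infty}(|x|-\phi(x))=+\infty.
\end{equation}
There exist data in $\cH_{\rm loc}$ at $t=0$ such that the solution $u$ of \eqref{wave} is defined on all of $\{0\le t<\phi(x)\}$ and, locally uniformly in $x$,
\begin{equation}\label{rate}
\lim_{t\uparrow\phi(x)}(\phi(x)-t)^\gamma u(t,x)=\kappa\,(1-|\nabla\phi(x)|^2)^{\frac1{p-1}}.
\end{equation}
Thus the blow-up surface of $u$ is exactly the graph of $\phi$. If $N=1$, the last condition in \eqref{on:phi} is not needed, and $u$ is defined for all $t<\phi(x)$.
\end{thm}

The last condition in \eqref{on:phi} holds whenever $\sup|\nabla\phi|<1$. There is no condition relating the curvature of the surface to its distance from $\{t=0\}$. The next result is the finite energy version.

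\begin{thm}\label{TH:2}
Let $N\in\{2,3\}$ and $p>1$. Let $\phi\in C^\infty(\R^N)$ satisfy $\phi>0$ and $|\nabla\phi|<1$, and let $0<T<\liminf_{|x|\to\infty}\phi(x)$. There exist compactly supported data in $H^2\times H^1$ such that the solution of \eqref{wave} is defined on $\{0\le t<\phi(x),\ t\le T\}$ and satisfies \eqref{rate} on $\{\phi\le T\}$.
\end{thm}

\begin{cor}\label{CO:1}
Let $N\in\{2,3\}$, $p>1$, $T>0$, and let $K\subset\R^N$ be compact and nonempty. There exist compactly supported data in $H^2\times H^1$ whose solution exists on $[0,T)$ and blows up at time $T$ exactly on $K$. More precisely, as $t\uparrow T$, the $L^2$ norms of $u(t)$ and $\partial_tu(t)$ tend to $\infty$ on every ball centered on $K$, while $u$ is $C^1$ up to $t=T$ outside $K$.
\end{cor}

\begin{rem}
For $N=2,3$, our solutions are of class $C^k$ for every integer $k<p$, and of class $C^\infty$ if $p$ is an odd integer. Corollary~\ref{CO:1} includes the energy critical and supercritical powers, which are excluded in \cite{CMZ1}.

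We expect Theorem~\ref{TH:1} to hold also for $N\ge4$, in the range of $p$ where the Cauchy problem is well posed, but we do not prove this. Our estimates use the positivity of the fundamental solution. For $N=2,3$ we also leave open the surfaces which stay at bounded distance from a light cone at infinity.
\end{rem}

We describe the proof for $N=2,3$. As in \cite{CMZ1}, we first build by ODE arguments an approximate solution $U$ which blows up on the surface. Its error $g$ vanishes on the surface but is large elsewhere. We then add to $U$ a large, highly oscillating solution $w$ of the linearized equation. We arrange that $w$ is concentrated on a very small set and that $|w|^{p-1}w$ is weakly close to $g$, so that the nonlinear term itself cancels the error.

Three difficulties arise. First, $w$ must not move the blow-up surface. This forces it to be reflected there, and a curved mirror creates caustics. We avoid them by taking for $w$ a random sum of Gaussian beams. Second, the beams must be able to produce any source $g$. This is Lemma~\ref{le:dense}, which fails for $N=1$. See Section~\ref{sec:2} for these two points. Third, the linearized equation strongly amplifies the errors made near the surface. In Section~\ref{sec:3} we construct a right inverse which does not amplify them, and we correct the ansatz. The theorems are proved in Section~\ref{sec:4}.

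\begin{rem}
Prescribing the blow-up surface is a classical problem. Kichenassamy and Littman \cite{KiLi} treated analytic surfaces, and Kichenassamy \cite{Kibook} treated surfaces of Sobolev regularity for some nonlinearities. Killip and Visan \cite{KiVi} obtained all smooth uniformly space-like curves for $N=1$, and deduced that any compact subset of $\R$ is a blow-up set. In \cite{CMZ2}, a small piece of any smooth space-like surface is realized by a finite energy solution, for $N\le4$ and $p$ at most energy critical. The most general result is due to Kadar and Li \cite{KaLi}. For all $N$ and $p$, they construct the local solutions with ODE blowup on a given surface, parametrize them by a free function on the surface, and prove their stability.

In all these works the solution is obtained in a layer along the surface whose thickness cannot be chosen. As pointed out in \cite{KiVi}, the layer need not contain any slice $\{t=\mathrm{const}\}$. Theorems~\ref{TH:1} and~\ref{TH:2} remove this restriction for $N\le3$. In the language of \cite{KaLi}, they rest on a very oscillatory choice of the free function.

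Several of our tools are borrowed. The creation of a mean field by oscillations is the rectification effect of nonlinear optics \cite{JMR}. It is related to light ray transforms in \cite{SBS}, and it is used to generate a matter source for the Einstein equations in \cite{HuLu}. Gaussian beams and their reflection are taken from \cite{Ralston}, and our ansatz near the surface is modeled on the uniform Bessel expansions of \cite{Olver}. For $N=1$ we exchange the roles of $t$ and $x$, a device familiar in control theory \cite{Zuazua}.
\end{rem}

\subsection*{Notation}
Let $f(u)=|u|^{p-1}u$, $m=\gamma+1>1$ and $\mu=m(m+1)=p\kappa^{p-1}$. We write $z=(t,x)$ and $\Box=\partial_{tt}-\Delta$, and $\langle\cdot,\cdot\rangle$ is the Minkowski product of signature $(+,-,\dots,-)$. The function $\chi:\R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\emph{From now on we reverse time}, replacing $t$ and $\phi$ by $-t$ and $-\phi$. Thus $\phi<0$ and $|x|+\phi(x)\to\infty$. We set
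\[
\Sigma=\{t=\phi(x)\},\quad D=\{\phi(x)<t\le0\},\quad s=\frac{t-\phi(x)}{\sqrt{1-|\nabla\phi(x)|^2}}.
\]
The part of $\Sigma$ above $O\subset\R^N$ is denoted by $\Sigma_O$. For $C\subset\overline D$, the causal future and past of $C$ in $\overline D$ are denoted by $J^+(C)$ and $J^-(C)$. They are compact if $C$ is compact.

We have $\langle ds,ds\rangle=1+O(s)$. Hence, over a bounded set of $x$ and for small $s_0$, the function $s$ increases at a rate comparable to $t$ along causal lines in the \emph{collar} $\{0<s\le s_0\}$. Such a line stays in the collar when followed to the past, until it meets $\Sigma$.

\section{The blow-up ansatz}\label{sec:2}
\subsection{Preliminary}
Let $\cA^\beta$ be the set of functions $b$ which are smooth in $D$ near $\Sigma$ and satisfy there, in the coordinates $(s,x)$ and locally uniformly in $x$, the bounds $|(s\partial_s)^j\nabla_x^kb|\lesssim s^\beta$ for all $j,k$. The operator $\Box-\partial_s^2$ maps $\cA^\beta$ to $\cA^{\beta-1}$. We say that $U$ is \emph{admissible} if $U-\kappa s^{-\gamma}\in\cA^{1-\gamma}$. In this case $f'(U)-\mu s^{-2}\in\cA^{-1}$. The following lemma is the ODE refinement of \cite{CMZ1,CMZ2}.

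\begin{lem}\label{le:ode}
Let $U$ be admissible and assume that $\Box U-f(U)-h\in\cA^{\beta-2}$, where $\beta\ge1-\gamma$ and $\beta\ne m+1$. For every $n$, there exists $b\in\cA^\beta$ such that $\Box(U+b)-f(U+b)-h\in\cA^n$.
\end{lem}

\begin{proof}
Let $e$ be $\Box U-f(U)-h$, cut off outside a neighborhood of $\Sigma$. At fixed $x$, set
\[
b=\frac1{2m+1}\Big(s^{-m}\int_0^s\sigma^{m+1}e\,d\sigma-s^{m+1}\int_{s_*}^s\sigma^{-m}e\,d\sigma\Big),
\]
with $s_*=0$ if $\beta>m+1$ and $s_*=\infty$ otherwise. Then $b\in\cA^\beta$ and $\partial_s^2b-\mu s^{-2}b=-e$. Near $\Sigma$, the error of $U+b$ is
\[
(\Box-\partial_s^2)b-b\int_0^1\big(f'(U+\theta b)-\mu s^{-2}\big)d\theta\in\cA^{\beta-1}.
\]
We iterate, lowering the exponent by $\frac12$ if it reaches $m+1$.
\end{proof}

\subsection{First blow-up ansatz}\label{s:first}
Apply Lemma~\ref{le:ode} to $\kappa s^{-\gamma}$, with $h=0$ and $\beta=1-\gamma$, and cut off the result away from $\Sigma$. We obtain an admissible function $U_0\in C^\infty(D)$, supported in an arbitrarily thin neighborhood of $\Sigma$, such that
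\[
g_0:=\Box U_0-f(U_0)\in C^1(D)\cap\cA^m.
\]
The error $g_0$ is large where the cut-off acts. The next proposition removes any compactly supported part of it.

\begin{prop}\label{pr:main}
Let $N\in\{2,3\}$. Let $U\in C^1(D)$ be admissible and let $g\in C^1(D)\cap\cA^m$ have compact support in $\overline D$. Let $O$ be an open ball or a bounded open spherical shell such that
\begin{equation}\label{on:O}
J^-(J^+(\supp g))\cap\Sigma\subset\Sigma_O.
\end{equation}
There exists $\rho\in C^1(D)\cap\cA^{m+1}$, supported in $\cZ=J^+(\overline{\Sigma_O})$, such that
\begin{equation}\label{eq:rho}
\Box\rho=f(U+\rho)-f(U)-g\quad\text{in }D.
\end{equation}
Locally in $D$, $(\rho,\partial_t\rho)$ is continuous in time with values in $H^2\times H^1$. If $f$, $U$ and $g$ are of class $C^k$, then so is $\rho$.
\end{prop}

The proof occupies the rest of Section~\ref{sec:2} and Section~\ref{sec:3}. Set
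\[
V=f'(U),\quad L=\Box-V,\quad\cN(y)=f(U+y)-f(U)-Vy,
\]
so that \eqref{eq:rho} reads $L\rho=\cN(\rho)-g$. Functions on the compact set $\cZ$ are extended by $0$. When $N=2$, we also regard them as functions on $\R^{1+3}$ independent of $x_3$. With $T_*=1+\max_{\overline O}|\phi|$, define
\[
\cK G(t,x)=\frac1{4\pi}\int_0^{T_*}\!\!\int_{\Sph^2}G(t-\lambda,x-\lambda\omega)\,\lambda\,d\omega\,d\lambda,\qquad\|G\|_*=\big\|\cK|G|\big\|_{L^\infty(\R^{1+3})}.
\]
If $G$ is supported in $\cZ$, then for $t\le0$ the function $\cK G$ is the forward solution of $\Box r=G$, and it is supported in $\cZ$. The norm $\|\cdot\|_*$ is monotone and translation invariant, and it controls local $L^1$ norms. Since a light ray spends a time $O(\sigma)$ in $\cZ\cap\{s\le\sigma\}$, we have
\begin{equation}\label{kato}
\|\fm*G\|_*\le\fm(\R^{1+3})\|G\|_*,\qquad\|\one_{\cZ\cap\{s\le\sigma\}}\|_*\lesssim\sigma,
\end{equation}
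where $\fm$ is any positive measure.

\subsection{Reflected beams}
Let $\xi=(x_0,\omega)\in O\times\Sph^{N-1}$, $t_0=\phi(x_0)$ and $z_0=(t_0,x_0)$. Set $\omega_+=\omega$, and define $\omega_-\in\Sph^{N-1}$ and $\nu>0$ by
\[
(1+\nu)\nabla\phi(x_0)=\omega_++\nu\omega_-.
\]
The light rays $\Gamma_\pm(t)=(t,x_0+(t-t_0)\omega_\pm)$ are reflections of each other on $\Sigma$. The vectors tangent to $\Sigma$ at $z_0$ and orthogonal to $\Gamma_+$ are also orthogonal to $\Gamma_-$. They form a space $E$ of dimension $N-1$, which is Euclidean for $-\langle\cdot,\cdot\rangle$.

Write $\cD_\theta a=2\langle d\theta,da\rangle+a\Box\theta$, and let $\zeta\in\mathbb C$ with $\im\zeta<0$. The construction of Gaussian beams and of their reflections \cite{Ralston} gives smooth complex functions $\theta_\pm$, $a_\pm$ near $\Gamma_\pm([t_0,1])$, depending smoothly on $\xi$, with the following properties.
\begin{itemize}
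\item $\langle d\theta_\pm,d\theta_\pm\rangle$ and $\cD_{\theta_\pm}a_\pm$ vanish to infinite order on $\Gamma_\pm$.
\item $\theta_+=\theta_-$ and $a_+=a_-$ on $\Sigma$, and $a_\pm(z_0)=1$.
\item On the rays, $\theta_\pm=0$, $d\theta_+=dt-\omega_+\cdot dx$ and $d\theta_-=-\nu(dt-\omega_-\cdot dx)$. Near them, $\im\theta_\pm\gtrsim\dist(z,\Gamma_\pm)^2$.
\item The Hessian of $\theta_+$ at $z_0$, restricted to $E$, is $(\zeta-t_0)^{-1}I$.
\end{itemize}
The function $\theta_+-\theta_-$ vanishes on $\Sigma$ and has differential $(1+\nu)(dt-d\phi)$ at $z_0$. Hence the restrictions to $E$ of $-\theta_+''(z_0)$ and $\nu^{-1}\theta_-''(z_0)$ are
\begin{equation}\label{Hpm}
H_+=(t_0-\zeta)^{-1}I,\qquad H_-=\nu^{-1}\big[(\zeta-t_0)^{-1}I+(1+\nu)\phi''(x_0)|_E\big].
\end{equation}
Along the rays these matrices evolve by $\dot H+H^2=0$, and $2\dot a+a\operatorname{tr}H=0$. Therefore, on $\Gamma_\pm$,
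\begin{equation}\label{apm}
\begin{gathered}
a_\pm=\det(I+(t-t_0)H_\pm)^{-\frac12},\\
\det(\im\theta_\pm''|_E)=|a_\pm|^4\big(\im(\zeta-t_0)^{-1}\big)^{N-1}.
\end{gathered}
\end{equation}

Let $c_\pm=\pm e^{\mp im\pi/2}/(2i)$ and, evaluating $a_\pm$ at $\Gamma_\pm(t)$, set
\[
k_+(t;\xi,\zeta)=c_+|a_+|^{p-3}a_+,\qquad k_-(t;\xi,\zeta)=\nu^{-1}c_-|a_-|^{p-3}a_-.
\]
For a complex valued $B\in C_c(O\times\Sph^{N-1})$, we define on $\overline D$ the \emph{source}
\[
S_{\zeta,B}(t,x)=\sum_\pm\int B(\xi)\,k_\pm(t;\xi,\zeta)\,\delta_0\big(x-x_0-(t-t_0)\omega_\pm\big)\,d\xi,
\]
where $\delta_0$ is the Dirac mass. We may use $(x_0,\omega_\pm)$ as coordinates for $\xi$. For fixed $\omega_\pm$, the map $x_0\mapsto x_0+(t-t_0)\omega_\pm$ is injective, with Jacobian $1-\omega_\pm\cdot\nabla\phi(x_0)>0$. So $S_{\zeta,B}$ is a continuous function supported in $\cZ$.

We now fix a profile $\cW(\Theta)=\int_0^\infty e^{ik\Theta}\widehat\cW(k)\,dk$ with $\widehat\cW\in C_c^\infty(0,\infty)$ and
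\[
\cI:=\int_{\R\times\R^{N-1}}(|\cW|^{p-1}\cW)(\Theta+i|Y|^2)\,d\Theta\,dY\ne0.
\]
Such a profile exists. Indeed, for $\widehat\cW=\frac12k^2e^{-k}$ we have $\cW=(1-i\Theta)^{-3}$, and Cauchy's beta integral shows that the integral in $\Theta$ is a positive multiple of $(1+|Y|^2)^{1-3p}$. We then truncate $\widehat\cW$ and use dominated convergence.

Let $\delta>0$ be a small number depending only on $p$, to be fixed in \S\ref{s:corr}, and let $\eps>0$ be small. Set $[s]=\min(1,s/\eps)$. Let $\cT_\pm$ be the set of points of $D$ near $\Gamma_\pm$ where $|\theta_\pm|\le\eps^{1-\delta}$. If $X$ is the displacement from $\Gamma_\pm$ at fixed time, then
\begin{equation}\label{pancake}
|\theta_\pm|\approx|\omega_\pm\cdot X|+|X|^2.
\end{equation}
For $\xi$ in a compact set and small $\eps$, we have $\cT_\pm\subset\cZ$.

\begin{lem}\label{le:beam}
There exist complex functions $W=W_{\xi,\zeta}$, supported in $\cT_+\cup\cT_-$, such that $s^{-m-1}W$ is smooth on $\overline D$ and, locally uniformly in $\xi$,
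\begin{align}
|W|&\lesssim[s]^{m+1}\sum_\pm(1+|\theta_\pm|/\eps)^{-4}\one_{\cT_\pm},\label{W1}\\
|LW|&\lesssim\eps^{-2\delta}(s+\eps)^{-1}[s]^m.\label{W2}
\end{align}
Moreover, there is a continuous function $C_\zeta(\xi)\ne0$ such that, as $\eps\to0$,
\begin{equation}\label{W3}
\eps^{-\frac{N+1}2}\int B(\xi)\,|W_{\xi,\zeta}|^{p-1}W_{\xi,\zeta}\,d\xi\longrightarrow S_{\zeta,C_\zeta B}
\end{equation}
boundedly on $D$ and uniformly on compact subsets of $D$.
\end{lem}

\begin{proof}
Let $\cJ(y)=\sqrt{\pi y/2}\,J_{m+\frac12}(y)$, where $J_{m+\frac12}$ is the Bessel function. Then $\cJ''=(\mu y^{-2}-1)\cJ$, and $y^{-m-1}\cJ$ is entire. For $|y|\ge1$ and $|\arg y|\le\frac\pi4$, we have $\cJ=\sum_\pm c_\pm e^{\pm iy}(1+h_\pm(y))$, where $h_\pm$ are symbols of order $-1$.

Near $z_0$, write $\theta_\pm=\theta\pm\vartheta$ and $a_\pm=a\pm ib$. Then $b/s$ and $\vartheta/s$ are smooth, and $\vartheta/s>0$ at $z_0$. For $\lambda=k/\eps$, set
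\[
v=e^{i\lambda\theta}\big(a\cJ(\lambda\vartheta)+b\cJ'(\lambda\vartheta)\big),\qquad W_{\rm in}=\int v\,\widehat\cW(k)\,dk.
\]
Let $Q=\langle d\vartheta,d\vartheta\rangle$. The functions
\[
e_1=\langle d\theta,d\theta\rangle+Q,\quad e_2=\langle d\theta,d\vartheta\rangle,\quad e_3=i\cD_\theta a-\cD_\vartheta b,\quad e_4=\cD_\vartheta a+i\cD_\theta b
\]
vanish to infinite order at $z_0$. So they are $O(\eps^2)$ in the zone $|z-z_0|\lesssim\eps^\delta$. Using the equation of $\cJ$, we compute
\begin{align*}
e^{-i\lambda\theta}Lv={}&(\mu Q\vartheta^{-2}-V-\lambda^2e_1)(a\cJ+b\cJ')+2i\lambda^2e_2(a\cJ'+b\cJ'')\\
&+\lambda(e_3\cJ+e_4\cJ')+\frac\mu{\lambda\vartheta^2}\Big(\cD_\vartheta b-\frac{2Qb}\vartheta\Big)\cJ+(\Box a)\cJ+(\Box b)\cJ'.
\end{align*}
Here $\mu Q\vartheta^{-2}-V=O(s^{-1})$ and $\cD_\vartheta b-2Qb/\vartheta=O(s)$. Since $\im\theta_\pm\ge0$, we get $|LW_{\rm in}|\lesssim(s+\eps)^{-1}[s]^m$ in this zone. Integrating by parts in $k$, we also get, for every $n$,
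\[
[s]^{-1}|W_{\rm in}|+\eps|dW_{\rm in}|\lesssim[s]^m\sum_\pm(1+|\theta_\pm|/\eps)^{-n}.
\]

Next, let $W_\pm=c_\pm a_\pm\cW(\theta_\pm/\eps)$. On $\cT_\pm$, the equations of $\theta_\pm$ and $a_\pm$ give $\Box W_\pm=O(1)$. So $LW_\pm=O(\eps^{-2\delta})$ on $\cT_\pm\cap\{s\ge\eps^\delta\}$. Where $s\approx\eps^\delta$ in $\cT_+\cup\cT_-$, the function $W_{\rm in}-W_+-W_-$ is $O(\eps^{1-\delta})$ and its gradient is $O(\eps^{-\delta})$. With $\chi_\pm=\chi(2\eps^{\delta-1}|\theta_\pm|)$ and $\chi_0=\chi(\eps^{-\delta}s)$, we define
\[
W=\chi_0\,(\chi_++\chi_--\chi_+\chi_-)W_{\rm in}+(1-\chi_0)(\chi_+W_++\chi_-W_-).
\]
The derivatives of $\chi_0$ contribute $O(\eps^{-2\delta})$ to $LW$. Those of $\chi_\pm$ contribute $O(\eps^n[s]^m)$ for every $n$, by rapid decay. This proves \eqref{W1} and \eqref{W2}.

The left-hand side of \eqref{W3} is bounded, by \eqref{W1} and \eqref{pancake}. On a compact subset of $D$, for small $\eps$, the two tubes are disjoint and $W=\chi_\pm W_\pm$ on $\cT_\pm$. For fixed $\omega_\pm$, take $X$ as variable in place of $x_0$. Write its components along and orthogonal to $\omega_\pm$ as $\eps\Theta$ and $\eps^{1/2}Y$. Then $\theta_\pm/\eps$ tends to $\nu_\pm\Theta+\frac12\theta_\pm''(Y,Y)$, where $\nu_+=-1$ and $\nu_-=\nu$. A shift in $\Theta$ removes the real part of the quadratic form. By dominated convergence and \eqref{apm}, the integral in $(\Theta,Y)$ tends to
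\[
|c_\pm a_\pm|^{p-1}c_\pm a_\pm\,|\nu_\pm|^{-1}\det(\tfrac12\im\theta_\pm''|_E)^{-\frac12}\,\cI=C_\zeta k_\pm,
\]
where $C_\zeta=2^{1-p}\,\cI\,(\frac12\im(\zeta-t_0)^{-1})^{-(N-1)/2}$.
\end{proof}

\subsection{Density of the sources}
\begin{lem}\label{le:dense}
The function $g$ is a uniform limit on $\cZ$ of functions of the form $S=\re\sum_{l=1}^nS_{\zeta_l,B_l}$.
\end{lem}

\begin{proof}
We say that $t_1\in(t_0,1]$ is \emph{good} for $\xi$ if $H_-$ in \eqref{Hpm} is positive definite for $\zeta=t_1$. This means that a wave which focuses at $\Gamma_+(t_1)$ has a diverging reflection. The condition is open, and it implies that all times in $(t_0,t_1]$ are good.

\smallskip
\textbf{Step 1.} For each $z_*=(t_*,x_*)\in D$, there exists $\xi$ such that $\Gamma_+(t_*)=z_*$ and $t_*$ is good for $\xi$.

Let $x_0$ be a point of the compact set $\{\phi(x)+|x-x_*|\le t_*\}$ farthest from $x_*$. Set $r=|x_*-x_0|$ and $\omega=(x_*-x_0)/r$. Then $r=t_*-t_0>0$, and the restriction of $\phi$ to the sphere $|x-x_*|=r$ is minimal at $x_0$. Hence $\nabla\phi(x_0)=c\,\omega$ for some $c\in(-1,1)$, and $\phi''(x_0)\ge-c/r$ on $\omega^\perp$. It follows that $E=\{0\}\times\omega^\perp$, $\omega_-=-\omega$ and $(1+\nu)c=1-\nu$. For $\zeta=t_*$, formula \eqref{Hpm} gives $H_-\ge r^{-1}I$.

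\smallskip
\textbf{Step 2.} Let $t_1$ be good for $\xi$, and let $h\in C([t_0,t_1])$ vanish at $t_0$. Then $(h,0)$ belongs to the closed span in $C([t_0,t_1])\times C([t_0,0])$ of the pairs $(k_+,k_-)(\cdot\,;\xi,\zeta)$, $\im\zeta<0$.

Let $(\varphi_+,\varphi_-)$ be complex measures annihilating these pairs. We must show that $\varphi_+=0$ on $(t_0,t_1]$. The function
\[
c_+\!\int a_+(\zeta)^{\frac{p-1}2}\,\overline{a_+(\zeta')}^{\frac{p-3}2}d\varphi_++\frac{c_-}\nu\!\int a_-(\zeta)^{\frac{p-1}2}\,\overline{a_-(\zeta')}^{\frac{p-3}2}d\varphi_-
\]
is holomorphic in $\zeta$, antiholomorphic in $\zeta'$, and zero for $\zeta=\zeta'$. So it vanishes identically. Fix $\zeta'$. The matrix $H_-$ is positive for real $\zeta$ in an open interval $I_0\supset(t_0,t_1]$. By \eqref{apm}, the second term extends holomorphically in $\zeta$ across $I_0$, and hence so does the first. As $a_+=\big(\frac{\zeta-t_0}{\zeta-t}\big)^{(N-1)/2}$, the same is true of
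\[
\Psi(\zeta)=\int(\zeta-t)^{-\beta}d\widetilde\varphi(t),\qquad\beta=\frac{(N-1)(p-1)}4>0,\quad\widetilde\varphi=\overline{a_+(\zeta')}^{\frac{p-3}2}\varphi_+.
\]
This formula defines $\Psi$ as a holomorphic function on $\mathbb C\setminus(-\infty,t_1]$. Since $I_0$ contains points to the right of $t_1$, the extension from below agrees with $\Psi$ above $I_0$. So the jump of $\Psi$ across the real axis is supported in $(-\infty,t_0]$.

This jump is a nonzero multiple of $\frac{y_-^{-\beta}}{\Gamma(1-\beta)}*\widetilde\varphi$, where the kernel is a derivative of $\delta_0$ if $\beta$ is an integer. The kernel has the convolution inverse $\frac{y_-^{\beta-2}}{\Gamma(\beta-1)}$, which is supported in $(-\infty,0]$ (see \cite[\S\S3.2 and 3.4]{Hormander}). Hence $\widetilde\varphi$ is supported in $(-\infty,t_0]$, as claimed.

\smallskip
\textbf{Step 3.} Let $\varphi$ be a real measure on $\cZ$ annihilating all the functions $S$. Since $g=0$ on $\Sigma$, by the Hahn--Banach theorem it suffices to show that $\supp\varphi$ does not meet $D\cap\supp g$.

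Assume that $z$ lies in both sets. Let $z_*=(t_*,x_*)$ be a point of $J^+(z)\cap\supp\varphi$ with $t_*$ maximal. Let $\xi_*=(x_0,\omega_*)$ be given by Step 1 for $z_*$. By \eqref{on:O}, $x_0\in O$. The ray $\Gamma_+$ does not meet $\supp\varphi$ after time $t_*$. So we can fix $t_1>t_*$ such that, for all $\xi$ near $\xi_*$, the time $t_1$ is good and $\Gamma_+([t_1,1])$ misses $\supp\varphi$.

Let $h$ be a real continuous function supported near $z_*$. Let $c(\omega)$ be continuous, supported near $\omega_*$, with integral $1$. Then
\[
h(t,x)=\int h_\xi(t)\,\delta_0\big(x-x_0-(t-t_0)\omega\big)d\xi,
\]
where $h_\xi(t)=h(\Gamma_+(t))\,c(\omega)\,(1-\omega\cdot\nabla\phi(x_0))$ vanishes unless $\xi$ is near $\xi_*$. For each such $\xi$, Step 2 approximates $(h_\xi,0)$ by a finite combination of pairs $(k_+,k_-)$. By continuity, the same combination works for nearby $\xi$. With a partition of unity in $\xi$, we conclude that $h$ is a uniform limit on $\supp\varphi$ of functions $S$. Thus $\varphi(h)=0$ for all such $h$, which contradicts $z_*\in\supp\varphi$.
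\end{proof}

\subsection{Refined blow-up ansatz}
Fix $S=\re\sum_lS_{\zeta_l,B_l}$, with the $B_l$ not all zero. Constants in this subsection depend on $S$. Set
\[
C_p=\frac1{2\pi}\int_0^{2\pi}|\cos\alpha|^{p+1}d\alpha,\qquad\widetilde B_l=\frac{B_l}{C_pC_{\zeta_l}},\qquad\Lambda=\sum_l\int|\widetilde B_l|\,d\xi.
\]
Choose $(l,\xi,\alpha)$ at random, with $\alpha\in[0,2\pi]$, according to the probability density $(|\widetilde B_l|+\re(\widetilde B_le^{-i\alpha}))/(2\pi\Lambda)$. Let $W_1,W_2,\dots$ be independent copies of $\re(e^{i\alpha}W_{\xi,\zeta_l})$, and let $\cT_j$ be the set $\cT_+\cup\cT_-$ attached to $W_j$. We define
\[
A=\eps^{-\frac{1-40\delta}p},\qquad M=\big\lfloor\Lambda A^{-p}\eps^{-\frac{N+1}2}\big\rfloor,\qquad w=A\sum_{j=1}^MW_j.
\]
The refined ansatz is $U+w$. For $B,y\in\mathbb C$, we have
\[
\frac1{2\pi}\int_0^{2\pi}\big(|B|+\re(Be^{-i\alpha})\big)f(\re(e^{i\alpha}y))\,d\alpha=C_p\re(B|y|^{p-1}y).
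\]
Hence, by \eqref{W3},
\begin{equation}\label{mean}
S_\eps:=MA^p\,\EE f(W_1)\longrightarrow S\quad\text{boundedly and locally uniformly in }D.
\end{equation}
Finally, set
\[
\fn=\sum_{j=1}^M\one_{\cT_j},\qquad\Xi=A^p\sum_{j=1}^Mf(W_j)-S_\eps,\qquad\chi_1=1-\chi(\eps^{-5\delta}s),
\]
and let $\eta=A^{-p}\eps^{-2\delta}=\eps^{1-42\delta}$.

\begin{lem}\label{le:random}
For small $\eps$, there is a choice of $W_1,\dots,W_M$ such that:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\fn\lesssim1$;
\item $\|\fn\one_{\{s\le\sigma\}}\|_*\lesssim\eta\sigma$ for all $\sigma\ge\eps$;
\item $A^p\|\one_{\{\fn\ge2\}}\|_*\lesssim\eps^{17\delta}$;
\item $|\cK(\chi_1\Xi)|\lesssim\eps^{17\delta}$ on $D$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two properties of a single tube:
\begin{equation}\label{tube}
M\,\PP(z\in\cT_j)\lesssim\eta,\qquad\|\one_{\cT_j\cap\{s\le\sigma\}}\|_*\lesssim\eps^{1-2\delta}\sigma\quad(\sigma\ge\eps).
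\end{equation}
The first follows from \eqref{pancake}, since $\xi$ has a bounded density. For the second, note that $\cT_\pm\cap\{s\le\sigma\}$ lies within $O(\eps^{1-\delta})$ of a null hyperplane, and within $O(\sigma+\eps^{1-\delta})$ of the tangent plane to $\Sigma$ at $z_0$. By Lorentz invariance of the fundamental solution, we may assume that this tangent plane is horizontal. In $\R^3$, a slab of width $d$ contains a fraction at most $d/(2\lambda)$ of a sphere of radius $\lambda$. This gives the bound $\eps^{1-\delta}(\sigma+\eps^{1-\delta})\lesssim\eps^{1-2\delta}\sigma$.

We also use a martingale inequality of the type of \cite{Freedman}. Let $X_j$ be adapted, with $|X_j|\le b$, and let $0<\lambda\le1$. Outside an event of probability $2\exp(-\eps^{-\delta})$,
\begin{equation}\label{conc}
\Big|\sum_j(X_j-\EE_{j-1}X_j)\Big|\le\lambda\sum_j\EE_{j-1}|X_j|+\lambda^{-1}b\,\eps^{-\delta}.
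\end{equation}
Indeed, since $e^y\le1+y+y^2$ for $|y|\le1$, the exponential of the partial sums of $b^{-1}[\pm\lambda(X_j-\EE_{j-1}X_j)-\lambda^2\EE_{j-1}|X_j|]$ is a supermartingale.

It suffices to prove the four bounds for dyadic $\sigma$ and for $z$ in an $\eps^{10}$-net of a bounded set. For (i)--(iii), this is because we can replace the tubes by their $\eps^2$-neighborhoods, which still satisfy \eqref{tube}. For (iv), it is because $\chi_1\Xi$ has Lipschitz constant $O(\eps^{-3})$. The number of conditions is then polynomial in $1/\eps$, and we use a union bound.

For (i), we have $\PP(\fn(z)\ge n)\le(C\eta)^n$, and we fix $n$ large.

For (ii), apply \eqref{conc} with $\lambda=1$ to $X_j=\cK\one_{\cT_j\cap\{s\le\sigma\}}(z)$. By \eqref{kato} and \eqref{tube}, the sum is $O(\eta\sigma+\eps^{1-3\delta}\sigma)=O(\eta\sigma)$.

For (iii), take $\lambda=1$ and $X_j=\cK\one_{\cT_j\cap(\cT_1\cup\dots\cup\cT_{j-1})}(z)$. When (ii) holds, $\sum\EE_{j-1}X_j\lesssim\eta\|\fn\|_*\lesssim\eta^2$. We obtain the bound $A^p(\eta^2+\eps^{1-3\delta})=\eps^{1-44\delta}+\eps^{37\delta}$, which suffices for $\delta\le\frac1{61}$.

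For (iv), take $X_j=A^p\cK(\chi_1f(W_j))(z)$. Then $b\lesssim\eps^{38\delta}$ and $\sum\EE|X_j|\lesssim\eps^{-2\delta}$, and we choose $\lambda=\eps^{20\delta}$.
\end{proof}

\section{Uniform bounds on the correction}\label{sec:3}
\subsection{The flat model}
Near $\Sigma$, the operator $L$ is modeled on
\[
L_0=\partial_\ell^2-\Delta_y-\mu\ell^{-2},\qquad\ell>0,\quad y\in\R^3.
\]
Let $\cG$ be the forward fundamental solution of $\Box$ in $\R^{1+3}$. The forward fundamental solution of $L_0$ with pole $(\sigma,0)$ is $\cG(\ell-\sigma,y)+e_\sigma$, where
\[
e_\sigma=\frac{P_m'(Z)}{4\pi\ell\sigma}\one_{\{\ell-\sigma>|y|\}},\qquad Z=\frac{\ell^2+\sigma^2-|y|^2}{2\ell\sigma},
\]
and $P_m$ is the Legendre function. Indeed, $P_m(Z)$ is the Riemann function in one space dimension, and one passes to dimension three by applying $-(2\pi|y|)^{-1}\partial_{|y|}$.

The kernel $e_\sigma$ has size $\ell^{-2}(\ell/\sigma)^m$. This is the amplification mentioned in the introduction. We remove it by subtracting a homogeneous solution which vanishes at $\ell=0$.

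\begin{lem}\label{le:flat}
Let $B\subset\R^3$ be a ball. There exists $\Phi\in C^\infty(\R^{1+3})$, even in $\ell$ and vanishing for $\dist(y,B)>|\ell|$, such that $L_0(\ell^{m+1}\Phi)=0$ and
\[
|e_1-\ell^{m+1}\Phi|\lesssim\ell^{-1}\big(1+\big|\ell-|y|\big|\big)^{-1}\quad\text{for }\ell\ge\tfrac12.
\]
All bounds are uniform when $B$ has a fixed radius and stays in a bounded set.
\end{lem}

\begin{proof}
For $\psi\in C_c^\infty(B)$, the function
\[
\Phi=\int_{|y'|<1}\psi(y-\ell y')(1-|y'|^2)^{m-1}dy'
\]
is the classical solution of the Euler--Poisson--Darboux equation
\begin{equation}\label{EPD}
\Box\Phi+2(m+1)\ell^{-1}\partial_\ell\Phi=0,
\end{equation}
which is equivalent to $L_0(\ell^{m+1}\Phi)=0$. Moreover $\ell^{m+1}\Phi=\Pi*_y\psi$, where $\Pi=\ell^{-m}(\ell^2-|y|^2)_+^{m-1}$. Let $d=\ell-|y|$ and let $C$ be large. Both $e_1$ and $\Pi*\psi$ vanish for $d\le-C$, and both are $O(\ell^{-1})$ for $|d|\le C$.

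Assume that $d\ge C$. As $Z\to\infty$, we have $P_m'(Z)=\sum_{0\le2k<m}c_kZ^{m-1-2k}+O(Z^{-1})$, and this expansion can be differentiated. Since $Z\approx d/\sigma$, Taylor's formula in $\sigma^2$ gives, for $0<\sigma\le1$,
\[
\sigma^me_\sigma=\sum_{0\le2k<m}\sigma^{2k}\Pi_k(\ell,y)+O(\sigma^m\ell^{-1}d^{-1}),
\]
where $\Pi_0$ is a multiple of $\Pi$. The formula for $e_\sigma$ is symmetric in $\ell$ and $\sigma$, so $e_\sigma$ is also annihilated by $\partial_\sigma^2-\Delta_y-\mu\sigma^{-2}$. This forces $2k(2k-2m-1)\Pi_k=\Delta_y\Pi_{k-1}$.

Thus $\sum_k\Pi_k$ is a linear combination of $y$-derivatives of $\Pi$ of order less than $m$. We choose the moments of $\psi$ of order less than $m$ so that the Taylor expansion of $\Pi*\psi$ begins with this combination. Since $|\nabla_y^n\Pi|\lesssim\ell^{-1}d^{m-1-n}$, the remainder is $O(\ell^{-1}d^{-1})$.
\end{proof}

\subsection{A right inverse of the linearized operator}
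In the rest of this section, $\sigma$ and $\sigma'$ are dyadic and $\one_\sigma=\one_{\cZ\cap\{\sigma/2<s\le\sigma\}}$. For $0<\tau\le1$, set $q_a(\sigma)=\min(\sigma^\delta,\tau^{\delta-a}\sigma^a)$, so that
\begin{equation}\label{weights}
q_{m+\frac12}(\sigma)=q_m(\sigma)\min(1,\sigma/\tau)^{\frac12}.
\end{equation}
We define Banach spaces $X$ and $Y$ of functions on $\cZ$ by the norms
\[
\|r\|_X=\Big\|\frac r{q_m(s)}\Big\|_{L^\infty}+\sup_\sigma\frac{\|s^{-2}r\one_\sigma\|_*}{q_m(\sigma)},\qquad\|G\|_Y=\sup_\sigma\frac{\|G\one_\sigma\|_*}{q_{m+\frac12}(\sigma)}.
\]
We will use the following fact. If $s^{-2}r$ and $\Box r$ are integrable on $D$, then a cut-off argument shows that extending $r$ by $0$ creates no term on $\Sigma$. Hence $r=\cK\Box r$.

\begin{prop}\label{pr:inv}
There is a linear map $R:Y\to X$, bounded uniformly in $\tau$, such that $LRG=G$ in $D$. Moreover, near $\Sigma$,
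\begin{equation}\label{struct}
RG=s^{m+1}\Psi+r',\quad\Psi\text{ smooth up to }\Sigma,\quad s^{-m-\frac94}r'\in L^1.
\end{equation}
\end{prop}

\begin{proof}
We work in $\R^{1+3}$. If $N=2$, all the choices below are made invariant under translations in $x_3$. We first solve the equation in a collar $\{s\le s_0\}$, with $s_0$ small and dyadic. Let $\sigma_0$ be dyadic with $\sigma_0\approx\tau^{2m+1}$.

\smallskip
\textbf{Step 1.} An approximate inverse.
Let $z'=(t',x')\in\cZ$ lie in the collar, and let $s'=s(z')$. Choose Lorentz coordinates $(\ell,y)$ in which the tangent plane to $\Sigma$ above $x'$ is $\{\ell=0\}$ and $z'=(s',0)$. The functions $\ell$ and $s$ agree to first order at the point of tangency. Hence, where $|z-z'|\lesssim s+s'$,
\begin{equation}\label{ls}
\ell-s=O((s+s')^2),\qquad d\ell-ds=O(s+s').
\end{equation}

Since $z'\in\cZ$, we have $\dist(x',O)\lesssim s'$. So $O$ contains a ball of radius $s'$ at distance $O(s')$ from $x'$. Let $s'B$ be a ball of radius $cs'$ in $\{\ell=0\}$ lying above its middle part, with $c>0$ small. Let $\Phi$ be given by Lemma~\ref{le:flat} for $B$, and set
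\begin{gather*}
\Phi'=(s')^{-m-3}\Phi(\ell/s',y/s'),\\
j(z,z')=\big[\chi(s/s')s^{m+1}+(1-\chi(s/s'))\ell^{m+1}\big]\Phi',\\
R_0(z,z')=\cG(z-z')+e_{s'}(\ell,y)-\one_{\{s'>\sigma_0\}}\,j(z,z').
\end{gather*}
A point $z$ of the collar with $\Phi'(z)\ne0$ lies on a causal line through $s'B$. This line crosses $\Sigma$ within $O(s'^2)$ of $s'B$, hence in $\Sigma_O$. Therefore $R_0(\cdot,z')$ is supported in $\cZ$. On its support we also have $|z-z'|\lesssim s+s'$.

Write $L_zR_0(z,z')=\delta_0(z-z')+\cE(z,z')$. We use the same letters for these kernels and for the corresponding integral operators.

\smallskip
\textbf{Step 2.} Kernel bounds.
By \eqref{ls}, $\mu\ell^{-2}-V=O(s^{-1})$ where $s\ge s'$. For $s\ge2s'$, we have $\cE=(\mu\ell^{-2}-V)R_0$. For $s\le2s'$, we claim that
\begin{equation}\label{inner}
|j|+s|Lj|\lesssim(s')^{-2}(s/s')^{m+1}.
\end{equation}
If $s'\le s\le2s'$, this follows from \eqref{ls} and $L_0(\ell^{m+1}\Phi')=0$. If $s\le s'$, we use $L(s^{m+1})=O(s^m)$, \eqref{EPD} and \eqref{ls} to get
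\[
L(s^{m+1}\Phi')=2(m+1)s^m(\ell-s)\,\ell^{-1}\partial_\ell\Phi'+O\big(s^m(s')^{-m-3}\big).
\]
Since $\Phi'$ is even in $\ell$, we have $\ell^{-1}\partial_\ell\Phi'=O((s')^{-m-5})$, and \eqref{inner} follows.

Let $\sigma/2<s\le\sigma$ and $\sigma'/2<s'\le\sigma'$. By Lemma~\ref{le:flat}, scaling and \eqref{inner}, we have $|R_0|+\sigma|\cE|\lesssim\fm(z-z')$, where
\[
\fm(z)=\begin{cases}
\big(\cG+(\sigma\sigma'+|\langle z,z\rangle|)^{-1}\big)\one_{\{|z|\le C\sigma\}}&\text{if }\sigma_0<\sigma'\le\sigma,\\
\big(\cG+\sigma^{-2}(\sigma/\sigma')^m\big)\one_{\{|z|\le C\sigma\}}&\text{if }\sigma'\le\min(\sigma,\sigma_0),\\
(\sigma')^{-2}(\sigma/\sigma')^{m+1}\one_{\{|z|\le C\sigma'\}}&\text{if }\sigma'>\max(\sigma,\sigma_0),
\end{cases}
\]
and $\fm=0$ in the remaining case. We deduce that
\begin{equation}\label{schur}
\|s^{-2}\one_\sigma R_0(\one_{\sigma'}G)\|_*+\sigma^{-1}\|\one_\sigma\cE(\one_{\sigma'}G)\|_*\lesssim c(\sigma,\sigma')\|\one_{\sigma'}G\|_*,
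\end{equation}
where $c=\log(2\sigma/\sigma')$ in the first case, $c=(\sigma/\sigma')^m$ in the second and third cases, and $c=0$ otherwise.

Indeed, in the first two cases the mass of $\fm$ is $O(\sigma^2c)$, and we use \eqref{kato}. In the third case we need an extra factor $\sigma/\sigma'$. Let $H_C=\one_{\{|z|\le C\sigma'\}}*|G|$. Each ray in the definition of $\cK$ meets the support of $\one_\sigma$ within an interval of length $O(\sigma)$. Enlarge it to an interval of length $\approx\sigma'$ in $[0,T_*]$. If $C'$ is large, the values of $H_{C'}$ on the larger interval dominate those of $H_C$ on the smaller one. So
\[
\|\one_\sigma H_C\|_*\lesssim(\sigma/\sigma')\|H_{C'}\|_*\lesssim(\sigma/\sigma')(\sigma')^4\|G\|_*,
\]
which gives \eqref{schur}.

\smallskip
\textbf{Step 3.} Summation.
We have $\sum_{\sigma'}c(\sigma,\sigma')q_{m+\frac12}(\sigma')\lesssim q_m(\sigma)$, uniformly in $\tau$. In the first and third cases this is a sum of geometric series, as $0<\delta<m$. The second case contributes at most
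\[
C\sigma^m\tau^{-m-\frac12}\sigma_0^{\frac12}\lesssim\sigma^m\le q_m(\sigma).
\]
By \eqref{weights}, $\sigma q_m(\sigma)\le s_0^{1/2}q_{m+\frac12}(\sigma)$ in the collar. So $\cE$ has norm $O(s_0^{1/2})$ on $Y$. We fix $s_0$ small, independently of $\tau$, and set $r=R_0(I+\cE)^{-1}G$ in the collar. There $Lr=G$ and $\|s^{-2}r\one_\sigma\|_*\lesssim q_m(\sigma)\|G\|_Y$.

It follows that $r=\cK(G+Vr)$ in the collar. Summing over the layers $\sigma\lesssim s$ gives $|r|\lesssim q_m(s)\|G\|_Y$. Outside the collar $V$ is bounded, and we extend $r$ by solving the Volterra equation $r=\cK(G+Vr)$. By Gronwall's lemma and \eqref{kato}, $RG=r$ satisfies $\|RG\|_X\lesssim\|G\|_Y$.

Finally, consider the region $s\le\sigma_0$. The contribution of $j$ is $s^{m+1}$ times a smooth function, because it involves only $s'>\sigma_0$. The rest $r'$ comes from the second case of Step 2, so that $\|s^{-2}r'\one_\sigma\|_*\le C_{\tau,G}\,\sigma^{m+\frac12}$. This proves \eqref{struct}.
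\end{proof}

\subsection{Proof of Proposition~\ref{pr:main}}\label{s:corr}
Let $S$ be as in Lemma~\ref{le:dense}, let $w$ be given by Lemma~\ref{le:random}, and set $r_1=\cK(\chi_1\Xi)$. Then $\rho=w+r_1+r$ solves \eqref{eq:rho} provided that
\begin{equation}\label{fix}
r=R\big(G_0+\cN(w+r_1+r)-\cN(w)\big),
\end{equation}
where $G_0=\cN(w)-Lw-g-\chi_1\Xi+Vr_1$.

\smallskip
\textbf{Step 1.} Estimates.
Let $\bar p=\min(p,2)$. We claim that, if $\delta$ is small and $\tau=\eps^n$ with $n$ large, then
\begin{gather}
\|r_1\|_X=o(1),\qquad\|G_0\|_Y\le C\|S-g\|_{L^\infty}+o(1),\label{est1}\\
\|\cN(w+r)-\cN(w+\tilde r)\|_Y\le\big(Cc_0^{\bar p-1}+o(1)\big)\|r-\tilde r\|_X\label{est2}
\end{gather}
whenever $\|r\|_X,\|\tilde r\|_X\le c_0\le1$. Here $C$ is independent of $S$, and $o(1)$ tends to $0$ as $\eps\to0$ with $S$ fixed.

Let $\iota=1$ if $p>2$ and $\iota=0$ otherwise. Since $|U|\lesssim s^{-\gamma}$,
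\begin{gather*}
|\cN'(y)|\lesssim|y|^{p-1}+\iota s^{\gamma-2}|y|,\qquad|\cN(y)|\lesssim|y|^p+\iota s^{\gamma-2}y^2,\\
|\cN(y)-f(y)|\lesssim s^{-\gamma}|y|^{p-1}+s^{-2}|y|.
\end{gather*}
We decompose
\begin{align*}
G_0={}&(1-\chi_1)(\cN(w)-g)+\chi_1(\cN(w)-f(w))\\
&+\chi_1\Big(f(w)-A^p\sum_jf(W_j)\Big)+\chi_1(S_\eps-g)-Lw+Vr_1.
\end{align*}
By Lemmas~\ref{le:beam} and~\ref{le:random}, $|w|^q\lesssim A^q[s]^{q(m+1)}\fn$ for $q>0$, and $\|\fn\one_\sigma\|_*\lesssim A^{-p}\eps^{-2\delta}(\sigma+\eps)$. Moreover, $|f(w)-A^p\sum f(W_j)|\lesssim A^p\one_{\{\fn\ge2\}}$, and $r_1$ vanishes for $s\le\eps^{5\delta}$. This gives the following bounds on $\sup_\sigma\sigma^{-\delta}\|G\one_\sigma\|_*$, up to constants depending on $S$.
\[
\begin{array}{l|l}
G&\text{bound}\\\hline
Lw&A^{1-p}\eps^{-5\delta}\\
|w|^{p-1}&A^{-1}\eps^{-3\delta}\\
\iota s^{\gamma-2}(|w|+w^2)&\iota A^{2-p}\eps^{\min(\gamma-1,0)-3\delta}\\
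(1-\chi_1)|w|^p&\eps^{2\delta}\\
\chi_1(\cN(w)-f(w))&(A^{-1}+A^{1-p})\eps^{-(5\gamma+13)\delta}\\
\chi_1(f(w)-A^p\sum f(W_j)),\quad s^{-2}r_1&\eps^{6\delta}
\end{array}
\]
For $p>2$ and $\delta=0$, the power of $\eps$ in the third line is
\[
\min\Big(\frac{p-2}p,\ \frac2{p(p-1)}\Big)>0.
\]
So we can fix $\delta$, depending only on $p$, such that all these bounds tend to $0$.

By \eqref{kato} and \eqref{mean}, $\|\chi_1(S_\eps-g)\|_Y\le C\|S-g\|_{L^\infty}+o(1)$. Since $g=O(s^m)$, we also have $\|(1-\chi_1)g\|_Y=o(1)$. This controls the layers $\sigma\ge\tau$.

In the layers $\sigma<\tau$, we use the crude bounds $|G_0|\lesssim\eps^{-C_1}s^m$ and $|w|^{p-1}+\iota s^{\gamma-2}|w|\lesssim\eps^{-C_1}$, where $C_1$ depends only on $p$. We choose $\tau=\eps^{2C_1+2}$. Then \eqref{kato} gives \eqref{est1}, and also, for all $\sigma$,
\[
\big\|(|w|^{p-1}+\iota s^{\gamma-2}|w|)\one_\sigma\big\|_*\le o(1)\min(1,\sigma/\tau)^{\frac12}.
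\]
On the other hand, if $\|r\|_X\le c_0$, then
\[
|r|^{p-1}+\iota s^{\gamma-2}|r|\le Cc_0^{\bar p-1}s^{-2}\min(1,s/\tau)^{\frac12}.
\]
We combine the first of these two bounds with the $L^\infty$ part of $\|r-\tilde r\|_X$, and the second with the other part. By \eqref{weights}, this gives \eqref{est2}.

\smallskip
\textbf{Step 2.} Fixed point.
We choose $c_0$ small, then $S$ with $\|S-g\|_{L^\infty}\ll c_0$, and then $\eps$ small. By Proposition~\ref{pr:inv}, \eqref{est1} and \eqref{est2}, the right-hand side of \eqref{fix} is a contraction of the ball of radius $c_0/2$ in $X$. We obtain a solution $\rho$ of \eqref{eq:rho}, supported in $\cZ$, with $\rho=O(s^m)$. By Lemma~\ref{le:beam} and \eqref{struct}, near $\Sigma$ we have $\rho=s^{m+1}\Psi+r'$, with $\Psi$ smooth and $s^{-m-9/4}r'\in L^1$.

\smallskip
\textbf{Step 3.} Regularity near $\Sigma$.
We have $L(s^{m+1}\Psi)-\cN(s^{m+1}\Psi)+g\in\cA^m$. Apply Lemma~\ref{le:ode} to $U+s^{m+1}\Psi$, with $h=\Box U-f(U)-g$ and $\beta=m+2$. For each $n$ we get $\rho_n\in s^{m+1}\Psi+\cA^{m+2}$, with bounded support, which solves \eqref{eq:rho} up to an error $e_n\in\cA^n$.

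Fix $k$, take $n$ large, and consider in a thin collar the equation
\[
d=\cK\big(f(U+\rho_n+d)-f(U+\rho_n)-e_n\big),
\]
for $d\in C^k$ with the norm $\max_{j\le k}\|s^{j-n-2}\nabla_z^jd\|_{L^\infty}$. The operator $\cK$ commutes with derivatives. Since $\Box s^a=a(a-1)s^{a-2}(1+O(s))$ and $\cK$ is positive, we have $\cK s^{a-2}\le2s^a/(a(a-1))$ for $a>2$. For $d$ in a given ball and in a thin enough collar, the derivatives of order $j\le k$ of $f'(U+\rho_n+d)$ and of $Uf''(U+\rho_n+d)$ are at most $C_ks^{-2-j}$, with $C_k$ independent of $n$. So the right-hand side is a contraction if $n$ is large, and $\rho_n+d$ is a $C^k$ solution of \eqref{eq:rho}.

We claim that $v=\rho-\rho_n-d$ vanishes in a thin collar $\{s<s_1\}$. Let $a=m+\frac14$. Then $s^{-a-2}v\in L^1$, and $|v|\le(\mu+o(1))\cK(s^{-2}|v|)$ as $s_1\to0$. Let $H(s)$ vanish for $s\ge s_1$ and satisfy $H''=s^{-a-2}\one_{\{s<s_1\}}$. Then $0\le H\le s^{-a}/(a(a+1))$ and $\Box H(s)=(1+O(s))H''(s)$. Multiplying the inequality for $|v|$ by $\Box H(s)$ and integrating, we obtain
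\[
\int_{s<s_1}s^{-a-2}|v|\le\frac{\mu+o(1)}{a(a+1)}\int_{s<s_1}s^{-a-2}|v|.
\]
Since $\mu<a(a+1)$, the claim follows.

\smallskip
\textbf{Step 4.} Conclusion.
For each $k$, the function $\rho$ is thus $C^k$ in some collar, where it satisfies the bounds of $\cA^{m+1}$ up to order $k$. Cut $\rho$ off inside this collar. The remaining part $\tilde\rho$ is bounded and solves a Volterra equation $\tilde\rho=\cK(F(z,\tilde\rho))$, where $F$ is $C^k$ if $f$, $U$ and $g$ are $C^k$.

The operator $\cK$ is positive and commutes with translations. So difference quotients and Gronwall's lemma show that $\tilde\rho$ is $C^k$ as long as $F$ is. This gives $\rho\in C^1(D)$ and the $C^k$ statement. It also gives smoothness in a fixed collar where $U$ and $U+\rho$ are positive, so that $\rho\in\cA^{m+1}$. Finally $\Box\tilde\rho\in C^1$, and the energy estimate gives the $H^2\times H^1$ regularity. \qed

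\section{End of the proofs}\label{sec:4}
\subsection{Proof of Theorem~\ref{TH:1} for $N=2,3$}
Let $U_0$ and $g_0$ be as in \S\ref{s:first}. With a smooth partition of unity in $x$, write $g_0=\sum_{n\ge1}g_n$, where $g_n$ is supported in $\{n-2\le|x|\le n\}$. The operations $J^\pm$ preserve compactness. So the sets $J^-(J^+(\supp g_n))$ are compact and form a locally finite family. We can therefore choose $O_n$ satisfying \eqref{on:O} for $g_n$, which for large $n$ is a shell with inner radius tending to $\infty$. The sets $J^+(\overline{\Sigma_{O_n}})$ then also form a locally finite family.

Define $U_n=U_{n-1}+\rho_n$, where $\rho_n$ is given by Proposition~\ref{pr:main} for $U_{n-1}$, $g_n$ and $O_n$. Each $U_n$ is admissible, and
\[
\Box U_n-f(U_n)=g_0-g_1-\dots-g_n.
\]
On each compact subset of $\overline D$, the sequence $U_n$ is eventually constant. Its limit $u$ is an admissible solution of \eqref{wave} in $D$, with the regularity given by Proposition~\ref{pr:main}. After restoring the direction of time, admissibility gives \eqref{rate}. By uniqueness, $u$ is the solution generated by its data at $t=0$. By \eqref{rate}, it cannot be continued to any point of the graph of $\phi$. \qed

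\subsection{Proof of Theorem~\ref{TH:2} and Corollary~\ref{CO:1}}
In the original time direction, fix $T'$ with $T<T'<\liminf\phi$. Compose $\phi$ with a smooth bounded function whose derivative lies in $[0,1]$ and which is the identity on $[0,T']$. This does not affect the statement of Theorem~\ref{TH:2}, and now \eqref{on:phi} holds.

Reverse time. We may choose $U_0$ supported so close to $\Sigma$ that $\supp U_0\cap\{t\ge-T\}$ is bounded. For large $R_1$, the function $g=\chi(|x|/R_1)g_0$ equals $g_0$ on $\{t\ge-T\}$. Apply Proposition~\ref{pr:main} once, with $O$ a large ball. On $D\cap\{t\ge-T\}$, the function $u=U_0+\rho$ solves \eqref{wave} and has bounded support. This proves Theorem~\ref{TH:2}.

For the corollary, take $\phi=T+\phi_1$, where $\phi_1\ge0$ is smooth, vanishes exactly on $K$ and to infinite order there, is constant outside a ball, and satisfies $|\nabla\phi_1|<1$. The solution given by Theorem~\ref{TH:2} is $C^1$ up to $t=T$ outside $K$. Let $x_0\in K$. By admissibility, for every $k$ we have, near $(T,x_0)$,
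\[
u\gtrsim(T-t+|x-x_0|^k)^{-\gamma},\qquad\partial_tu\gtrsim(T-t+|x-x_0|^k)^{-\gamma-1}.
\]
Taking $k>N/(2\gamma)$ shows that both local $L^2$ norms tend to $\infty$. \qed

\subsection{Proof of Theorem~\ref{TH:1} for $N=1$}
In one dimension, equation \eqref{wave} is defocusing when $x$ is viewed as the evolution variable. We keep time reversed and use the coordinates $(x,y)$, where $y=t-\phi(x)\in(0,\infty)$.

By Lemma~\ref{le:ode}, there is a smooth admissible function $U>0$, equal to $e^{-y}$ for $y\ge1$, whose error $g=\Box U-f(U)$ belongs to $\cA^m$. Locally uniformly in $x$, we have $|\partial_xU|\lesssim U$ and $\|g\|_{L^2_y}\lesssim1$. The function $u=U+r$ solves \eqref{wave} if
\[
r_{xx}-2\phi'r_{xy}-\phi''r_y-(1-\phi'^2)r_{yy}+f(U+r)-f(U)=g.
\]
We impose $r=0$ at $y=0$ and $r=r_x=0$ at $x=0$. Let
\[
F(u)=\frac{|u|^{p+1}}{p+1},\qquad G=F(U+r)-F(U)-f(U)r\ge0.
\]
By homogeneity, $U|f(U+r)-f(U)-f'(U)r|\lesssim G$. Multiplying the equation by $r_x$ gives
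\begin{multline*}
\frac d{dx}\int_0^\infty\Big(\frac{r_x^2}2+\frac{1-\phi'^2}2r_y^2+G\Big)dy\\
=\int_0^\infty\Big(\phi''r_xr_y-\phi'\phi''r_y^2+U_x\big[f(U+r)-f(U)-f'(U)r\big]+gr_x\Big)dy.
\end{multline*}
Locally uniformly in $x$, the right-hand side is at most a constant times one plus the energy on the left.

This identity holds for the Galerkin approximations built on a basis of $H^1_0(0,\infty)$ made of test functions. By Gronwall's lemma they exist for all $x\in\R$, and $(r,r_x)$ is locally bounded in $H^1_0\times L^2$. A subsequence converges locally uniformly to a weak solution $r$, which is bounded for bounded $x$.

Thus $u=U+r$ is a continuous $H^1_{\rm loc}$ solution of \eqref{wave} on $\{t>\phi(x)\}$. Since $\Box u$ is continuous, $u$ is locally the sum of a $C^1$ function and of two traveling waves of class $H^1$. So $(u,\partial_tu)$ is locally continuous in time with values in $H^1\times L^2$. After restoring the direction of time, $u$ is defined for all $t<\phi(x)$ and satisfies \eqref{rate}. \qed

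\begin{thebibliography}{99}
\bibitem{Alinhac} Alinhac S., \emph{Blowup for nonlinear hyperbolic equations.} Birkh\"auser, Boston, 1995.

\bibitem{CMZ1} Cazenave T., Martel Y. and Zhao L., Solutions blowing up on any given compact set for the energy subcritical wave equation. arXiv:1812.03949.

\bibitem{CMZ2} Cazenave T., Martel Y. and Zhao L., Solutions with prescribed local blow-up surface for the nonlinear wave equation. Adv. Nonlinear Stud. \textbf{19} (2019), 639--675.

\bibitem{Freedman} Freedman D. A., On tail probabilities for martingales. Ann. Probab. \textbf{3} (1975), 100--118.

\bibitem{Hormander} H\"ormander L., \emph{The analysis of linear partial differential operators I.} Springer, Berlin, 1983.

\bibitem{HuLu} Huneau C. and Luk J., High-frequency backreaction for the Einstein equations under polarized $\mathbb U(1)$ symmetry. arXiv:1706.09501.

\bibitem{JMR} Joly J.-L., M\'etivier G. and Rauch J., Diffractive nonlinear geometric optics with rectification. Indiana Univ. Math. J. \textbf{47} (1998), 1167--1241.

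\bibitem{KaLi} Kadar I. and Li W., Scattering and stability for ODE-type blow-up surfaces for focusing nonlinear wave equations. arXiv:2602.02715.

\bibitem{Kibook} Kichenassamy S., \emph{Fuchsian reduction. Applications to geometry, cosmology, and mathematical physics.} Birkh\"auser, Boston, 2007.

\bibitem{KiLi} Kichenassamy S. and Littman W., Blow-up surfaces for nonlinear wave equations, I and II. Comm. Partial Differential Equations \textbf{18} (1993), 431--452 and 1869--1899.

\bibitem{KiVi} Killip R. and Visan M., Smooth solutions to the nonlinear wave equation can blow up on Cantor sets. arXiv:1103.5257.

\bibitem{Olver} Olver F. W. J., \emph{Asymptotics and special functions.} Academic Press, New York, 1974.

\bibitem{Ralston} Ralston J., Gaussian beams and the propagation of singularities. In \emph{Studies in partial differential equations}, MAA Stud. Math. \textbf{23} (1982), 206--248.

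\bibitem{SBS} S\'a Barreto A. and Stefanov P., Recovery of a general nonlinearity in the semilinear wave equation. arXiv:2107.08513.

\bibitem{Zuazua} Zuazua E., Exact controllability for semilinear wave equations in one space dimension. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{10} (1993), 109--129.
\end{thebibliography}
\end{document}
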